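\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\cleav}{cleav}
\DeclareMathOperator{\vanish}{vanish}

\begin{document}
\title[The maximal number of atypical values]{The bifurcation set of a polynomial function of two variables and the maximal number of atypical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

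\keywords{atypical value, bifurcation set, Newton polygon, Sylvester's sequence}
\subjclass[2020]{Primary: 32S20, Secondary: 14C20, 14P05}

\begin{abstract}
We determine the bifurcation set of an arbitrary real polynomial function of two variables from the bad faces of its translated Newton polygons, and we count its cleaving and vanishing families. No non-degeneracy or Morse condition is needed. We then prove that the largest possible number of regular values in the bifurcation set of a polynomial of degree $d$ is $d-\log_2\log_2 d+O(1)$, over the real numbers as well as over the complex numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ denote $\R$ or $\C$, and consider a non-constant polynomial function $f:K^2\to K$. The values near which $f$ is not a trivial $C^\infty$ fibration form a finite set $B_f$, the \emph{bifurcation set} of $f$. It contains the set $\Sigma_f$ of critical values. Its other elements come from the behavior of the fibers at infinity, and we call them the \emph{regular atypical values} of $f$. Two basic problems are to find these values and to say how many there can be.

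For $K=\C$, the first problem was solved by Suzuki~\cite{Su} and by H\`a and L\^e~\cite{HL} in terms of Euler characteristics; solutions by iterated Newton polygons are given in~\cite{Is,ALM,CR}. For $K=\R$, the work of Tib\u ar and Zaharia~\cite{TZ} and of Coste and de la Puente~\cite{CP} shows that a regular value is atypical exactly when the fibers cleave or vanish at infinity there. Detection algorithms based on the Milnor set appear in~\cite{DJT,Mo}. Ishikawa, Nguyen and Pham~\cite{INP} read $B_f$, and the number of cleaving and vanishing families, off the Newton polygon. They assume that $f$ is non-degenerate on the faces at infinity which are not bad, and that it is Morse on the bad faces.

For the second problem, there are bounds in terms of Newton polygons~\cite{LO,INP} and of branches at infinity~\cite{Gw,JT,ALM}. In terms of the degree $d$, the general bound is $d-1$, see~\cite{JT}. Gwo\'zdziewicz and P\l oski~\cite{GP} lowered it to $\max\{1,d-3\}$ for complex polynomials with finitely many critical points, and to our knowledge this has remained the best bound in the degree. The familiar examples $x+b(xy)$ reach about $d/2$.

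In this paper we remove both hypotheses of~\cite{INP}, and we solve the second problem in every degree up to an additive constant.

The statements need a few definitions. We use Puiseux series $\psi=\sum a_\gamma x^\gamma$ in descending powers of $x$. We write $\deg\psi$ for the top exponent, and call $\psi$ \emph{real} if its coefficients are real. The \emph{roots} of $f=c$ are the series $\psi$ with $f(x,\psi)=c$. Let $\theta<1$ be rational and let $\phi$ be a finite sum, possibly zero, of terms $a_\gamma x^\gamma$ with $\theta<\gamma\le1$. We call $\beta=(\phi,\theta)$ a \emph{bad face} of $f$ if
\begin{equation}\label{eq:bad}
f(x,\phi(x)+tx^\theta)=b_\beta(t)+(\text{terms with negative powers of }x)
\end{equation}
for a non-constant polynomial $b_\beta$. In other words, for general $c$ the Newton polygon of $f(x,\phi(x)+y)-c$ lies in the half-plane $X+\theta Y\le0$ and has a face on its boundary. The bad face is \emph{real} if $\phi$ is real.

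For a real polynomial $f$, the directions at infinity are covered by
\[
f_1=f(x,y),\quad f_2=f(-x,y),\quad f_3=f(y,x),\quad f_4=f(y,-x).
\]
Let $\Gamma(f)$ be the disjoint union of the sets of real bad faces of $f_1,\dots,f_4$, where for $f_3$ and $f_4$ we keep only those with $\deg\phi<1$. Let $Z(f)$ be the set of pairs $z=(\beta,t_0)$ with $\beta\in\Gamma(f)$, $t_0\in\R$ and $b_\beta'(t_0)=0$. Put $c(z)=b_\beta(t_0)$. If $\beta$ belongs to $f_j$, let $\nu(z)$ be the number of distinct real roots of $f_j=c(z)$ of the form
\begin{equation}\label{eq:root}
\phi(x)+t_0x^\theta+(\text{lower terms}).
\end{equation}
The set $Z(f)$ is finite, and all these data are produced by the Newton--Puiseux algorithm.

\begin{thm}\label{thm:set}
Let $f:\R^2\to\R$ be any non-constant polynomial function. Then
\[
B_f=\Sigma_f\cup\{c(z)\mid z\in Z(f),\ \nu(z)\ne1\}.
\]
\end{thm}

Write $\cleav(c)$ and $\vanish(c)$ for the numbers of cleaving and vanishing families with limit $f=c$; the definition is recalled in Section~2.

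\begin{thm}\label{thm:count}
If $f^{-1}(c)\subset\R^2$ contains only finitely many critical points of $f$, then
\[
\cleav(c)=\sum_{c(z)=c}\max\{\nu(z)-1,0\},\qquad
\vanish(c)=\bigl|\{z\mid c(z)=c,\ \nu(z)=0\}\bigr|,
\]
where $z$ runs over $Z(f)$.
\end{thm}

These results extend Theorems~1.1 and~1.2 of~\cite{INP}. Criteria valid for all real polynomials were already known in other terms~\cite{TZ,CP,DJT,Mo}. The advantage of the present form is that it leads to the next two theorems, which are our main results. Define $s_0=1$ and $s_{j+1}=s_j(s_j+1)$. Thus $(s_j)=(1,2,6,42,1806,\dots)$, and $(s_j+1)$ is Sylvester's sequence.

\begin{thm}\label{thm:upper}
Let $K=\R$ or $\C$. If a polynomial $f:K^2\to K$ of degree $d\ge2$ has $d-k$ regular atypical values, then $k\ge1$ and $d\le2s_{k-1}$. In particular,
\[
|B_f|\le|\Sigma_f|+d-\log_2\log_2d-1.
\]
\end{thm}

For instance, there are at most $d-3$ regular atypical values if $d\ge5$, at most $d-4$ if $d\ge13$, and at most $d-5$ if $d\ge85$. The double logarithm is the true correction term, with the right coefficient.

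\begin{thm}\label{thm:lower}
For every sufficiently large $d$ there is a real polynomial $f$ of degree $d$, with finitely many complex critical points, such that
\[
|B_f|\ge|\Sigma_f|+d-\log_2\log_2d-1144
\]
both for $K=\R$ and for $K=\C$. Hence, over either field, the maximal number of regular atypical values in degree $d$ is $d-\log_2\log_2d+O(1)$.
\end{thm}

We have not optimized the constant $1144$, and we do not determine the maximum exactly.

Section~2 collects the properties of bad faces and defines cleaving and vanishing. Section~3 contains the proofs of Theorems~\ref{thm:set} and~\ref{thm:count} and an example. In Section~4 we prove Theorem~\ref{thm:upper} by showing that the degrees of the polynomials $b_\beta$ obey inequalities known from the theory of unit fractions. In Section~5 we prove Theorem~\ref{thm:lower} by prescribing the $b_\beta$ on a suitable tree of blow-ups.

\section{Preliminaries}

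\subsection{Bad faces}

Let $f$ be a complex polynomial of degree $d\ge1$. The \emph{disc} of a bad face $(\phi,\theta)$ is the set of series $\psi$ with $\deg(\psi-\phi)\le\theta$. The two lemmas below are standard, and we include proofs in our notation.

\begin{lemma}\label{lem:faces}
Let $c\in\C$.
\begin{itemize}
\item[(1)] For a bad face $\beta$ and $t_0\in\C$, the number of roots of $f=c$ of the form~\eqref{eq:root}, counted with multiplicity, is the order of $b_\beta-c$ at $t_0$.
\item[(2)] If $\deg\psi\le1$ and $\deg(f(x,\psi)-c)<0$, then $\psi$ lies in the disc of exactly one bad face. This face is real if $\psi$ is real.
\item[(3)] There are finitely many bad faces, and their discs are pairwise disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f-c=a(x)\prod_j(y-\psi_j)$. The highest power of $x$ in $f(x,\psi+tx^\theta)-c$ has exponent
\begin{equation}\label{eq:h}
h_\psi(\theta)=\deg a+\sum_j\max\{\theta,\deg(\psi_j-\psi)\}.
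\end{equation}
Its coefficient is a non-zero constant times $\prod(t-t_j)$, where $j$ runs over the indices with $\deg(\psi_j-\psi)\le\theta$ and $t_j$ is the coefficient of $x^\theta$ in $\psi_j-\psi$. Taking $\psi=\phi$ gives~(1).

In~(2), the function $h_\psi$ is convex, non-decreasing and piecewise linear with rational coefficients. It is negative for $\theta\ll0$, and $h_\psi(1)=d$. So it has a unique zero $\theta<1$, and its slope there is positive. Let $\phi$ be the sum of the terms of $\psi$ with exponent greater than $\theta$. Then $(\phi,\theta)$ is a bad face whose disc contains $\psi$. Any such face $(\phi',\theta')$ satisfies $h_\psi(\theta')=0$, which gives uniqueness.

Every disc contains a root of $f=c$ by~(1), and two discs which meet are nested. Hence (3) follows from~(2).
\end{proof}

Let $\Lambda_f$ be the set of complex critical values of the polynomials $b_\beta$, where $\beta$ runs over all bad faces of $f$. We call $f$ \emph{$y$-regular} if the coefficient of $y^d$ is non-zero. This can be achieved by a real linear change of coordinates. In that case $f=c$ has $d$ roots, all of degree at most $1$.

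\begin{lemma}\label{lem:complex}
If $f$ is $y$-regular, then $\Lambda_{f(-x,y)}=\Lambda_f$, and for $K=\C$ we have $B_f=\Sigma_f\cup\Lambda_f$.
\end{lemma}

\begin{proof}
The discriminant of $f-c$ with respect to $y$ is a polynomial in $x$ of degree $\delta(c)=\sum_{i\ne j}\deg(\psi_i-\psi_j)$. Pairs of roots in different discs contribute an amount independent of $c$. A pair in the disc of $\beta=(\phi,\theta)$ contributes at most $\theta$. By Lemma~\ref{lem:faces}(1), equality holds for all such pairs if and only if $c$ is not a critical value of $b_\beta$. So $\Lambda_f$ is the set where $\delta(c)$ differs from its general value. This gives the first assertion.

For $c\notin\Sigma_f$, the Riemann--Hurwitz formula gives $\chi(f^{-1}(c))=d-\delta(c)$. By~\cite{Su,HL}, a regular value lies in $B_f$ if and only if the Euler characteristic of its fiber differs from that of the general fiber. The second assertion follows.
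\end{proof}

\subsection{Cleaving and vanishing at infinity}

Let $f$ be real, and suppose that $f^{-1}(c)$ contains finitely many critical points. Fix $\kappa>0$ larger than the absolute value of the coefficient of $x$ in $\phi$ for all $(\phi,\theta)\in\Gamma(f)$. Put $\Omega=(-\rho,\rho)\times(-\kappa\rho,\kappa\rho)$. We take $\rho$ large and then $\eta>0$ small.

\begin{dfn}
Among the connected components of $\{|f-c|=\eta\}\setminus\Omega$, we denote by $\cleav(c)$ the number of compact arcs and by $\vanish(c)$ the number of lines, that is, of components homeomorphic to $\R$.
\end{dfn}

Proposition~\ref{prop:horn} shows that these numbers do not depend on the choices. As $\eta\to0$, the arcs and the lines form the cleaving and the vanishing families of~\cite[Section~2.2]{INP}.

\section{Proofs of Theorems~\ref{thm:set} and~\ref{thm:count} and an example}

We keep the setting of Section~2.2. Let $Z_c$ be the set of pairs $z=(\beta,t_0)$ with $\beta\in\Gamma(f)$, $t_0\in\R$ and $b_\beta(t_0)=c$, and define $\nu(z)$ as in the introduction. If $b_\beta'(t_0)\ne0$, then there is a unique root~\eqref{eq:root}. It equals its conjugate, so $\nu(z)=1$.

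Fix a small $\delta>0$. For $z\in Z_c$ belonging to $f_j$, the \emph{horn} $H_z\subset\R^2$ is given in the coordinates of $f_j$ by
\[
y=\phi(x)+tx^\theta,\qquad |t-t_0|\le\delta,\qquad x\ge\rho_j,
\]
where $\rho_1=\rho_2=\rho$ and $\rho_3=\rho_4=\kappa\rho$. For large $\rho$ each horn starts on one side of $\Omega$, and the horns are pairwise disjoint by Lemma~\ref{lem:faces}(3).

\begin{prop}\label{prop:horn}
The set $\{|f-c|\le\eta\}\setminus\Omega$ lies in the union of the horns. In $H_z$, the curve $f=c$ consists of $\nu(z)$ half-lines, and the curve $|f-c|=\eta$ is as follows.
\begin{itemize}
\item[(1)] If $\nu(z)=0$, it is one line, which leaves every compact set as $\eta\to0$.
\item[(2)] If $\nu(z)\ge1$, it consists of two half-lines and $\nu(z)-1$ compact arcs. As $\eta\to0$, the arcs have their endpoints on $\partial\Omega$ and do not remain bounded.
\end{itemize}
All these curves are transverse to $\partial\Omega$.
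\end{prop}

\begin{proof}
If the first assertion failed, the Curve Selection Lemma would give a semialgebraic half-branch going to infinity outside the horns, along which $f\to c$. In the coordinates of some $f_j$ it is the graph of a real series $\psi$ with $\deg\psi\le1$, and with $\deg\psi<1$ if $j\ge3$. By Lemma~\ref{lem:faces}(2), $\psi$ has the form~\eqref{eq:root} for some $\beta\in\Gamma(f)$ and $t_0\in\R$, and $b_\beta(t_0)=c$ by~\eqref{eq:bad}. So the half-branch eventually lies in a horn, a contradiction.

Fix $z$, and put $x=u^{-n}$, where $n$ is a common denominator of $\theta$ and the exponents of $\phi$. Then $g(u,t)=f_j(x,\phi(x)+tx^\theta)$ is a polynomial with $g(0,t)=b_\beta(t)$. The horn becomes the part $u>0$ of a rectangle
\[
\Pi=[0,u_0]\times[t_0-\delta,t_0+\delta].
\]
For small $\delta$ we have $b_\beta'(t)\ne0$ when $0<|t-t_0|\le\delta$. For small $u_0$ we may then assume that $g\ne c$ on the sides $t=t_0\pm\delta$, and that $g(\Pi)$ contains no critical value of $g$ other than $c$. We may also assume that $\Pi\cap g^{-1}(c)$ consists of the point $(0,t_0)$ and $\nu(z)$ disjoint graphs over $(0,u_0]$ tending to it. If $\partial g/\partial t$ vanished identically on a graph, this graph would consist of critical points. So, after shrinking $u_0$, it vanishes nowhere on the graphs.

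The set $\Pi\setminus g^{-1}(c)$ has $\nu(z)+1$ components, which we call regions. In each region, $|g-c|=\eta$ is a compact one-dimensional manifold. It contains no circle, since a circle would enclose a critical point with value different from $c$. It has one endpoint on $u=u_0$ for each graph bounding the region, and one endpoint on $u=0$ for each of the two halves of that side which the region contains. This makes two endpoints in every case, so the manifold is a single arc.

If $\nu(z)=0$, both endpoints lie on $u=0$, and we obtain~(1). If $\nu(z)\ge1$, each of the two outer regions gives a half-line. Each of the $\nu(z)-1$ regions between consecutive graphs gives an arc with both endpoints on $u=u_0$, and this arc accumulates on the two graphs as $\eta\to0$. This is~(2). Transversality follows from $\partial g/\partial t\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:set}]
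Let $c\notin\Sigma_f$. We must show that $c\notin B_f$ if and only if $\nu(z)=1$ for all $z\in Z_c$. In view of Proposition~\ref{prop:horn} this is the criterion of~\cite{TZ,CP}, and here is a direct argument.

Suppose that all $\nu(z)$ equal $1$, and let $I$ be a small interval around $c$. By Ehresmann's theorem, $f$ is trivial on $f^{-1}(I)\cap\overline\Omega$. In each horn $f-c$ changes sign, so every fiber over $I$ meets the horn in a single half-line starting on $\partial\Omega$. Arc length trivializes these half-lines. Gluing the corresponding vector fields near $\partial\Omega$, we get $c\notin B_f$.

Conversely, suppose that $f^{-1}(I)\cong f^{-1}(c)\times I$ over $I$. Then all components of the nearby fibers meet a fixed compact set, which excludes $\nu(z)=0$. In the one-dimensional manifold $f^{-1}(c)$, embedded arcs with endpoints in a fixed compact set stay in a fixed compact set. The same then holds for arcs in the nearby fibers, which excludes $\nu(z)\ge2$.
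\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Add the numbers of arcs and of lines in Proposition~\ref{prop:horn} over $z\in Z_c$. The pairs outside $Z(f)$ have $\nu(z)=1$ and contribute nothing.
\end{proof}

\begin{rem}\label{rem:morse}
If $c(z)\notin\Sigma_f$, the real roots of $f_j=c(z)$ are simple, and the other roots come in conjugate pairs. By Lemma~\ref{lem:faces}(1), $\nu(z)$ then has the parity of the order of $b_\beta-c(z)$ at $t_0$. In particular, $c(z)\in B_f$ whenever $t_0$ is a non-degenerate critical point of $b_\beta$. This explains the Morse condition in~\cite{INP}.
\end{rem}

\begin{ex}
Let $f=(xy-1)^3+ay^2(xy-1)+y^3$ with $4a^3+27\ne0$. Then $f=y^3P(x-1/y)$, where $P(s)=s^3+as+1$, and $0\notin\Sigma_f$. Both $f_1$ and $f_2$ have the bad face $(0,-1)$, with $b_\beta(t)=(\pm t-1)^3$, which is not Morse. The remaining faces in $\Gamma(f)$ come from the simple real zeros of $P$ and have $\deg b_\beta=1$. So $Z(f)$ has two elements. For both, $c(z)=0$ and $\nu(z)$ is the number of real zeros of $P$. If $4a^3+27>0$, then $B_f=\Sigma_f$. If $4a^3+27<0$, then $B_f=\Sigma_f\cup\{0\}$ and $\cleav(0)=4$.
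\end{ex}

\section{Proof of Theorem~\ref{thm:upper}}

Let $f$ be a $y$-regular complex polynomial of degree $d$. Let $(\phi_i,\theta_i)$, $1\le i\le n$, be its bad faces, and let $b_i$ be the polynomials in~\eqref{eq:bad}. Put $m_i=\deg b_i$ and $\xi_i=m_i/d$. By Lemma~\ref{lem:faces}, $\sum\xi_i=1$.

Call a bad face \emph{integral} if $\theta_i$ and all exponents of $\phi_i$ are integers. Number the faces so that the integral ones are the first $r$, with $m_1\ge\dots\ge m_r$, and put $w=\sum_{i>r}m_i$. The first lemma is a form of the count made on dicritical divisors in~\cite{JT,ALM}.

\begin{lemma}\label{lem:loss}
We have $|\Lambda_f|\le d-r-w/2$.
\end{lemma}

\begin{proof}
The polynomial $b_i$ has at most $m_i-1$ critical values. It remains to show that the non-integral faces give at most $w/2$ values. The substitution $x^\gamma\mapsto\exp(2\pi\sqrt{-1}\gamma)x^\gamma$ permutes these faces, and changes $b_i$ only by the rotation of $t$ through the angle $2\pi\theta_i$. The faces in one orbit therefore have the same critical values, which settles the orbits with at least two elements. If a non-integral face is fixed, then $\theta_i$ has a denominator $q\ge2$ and $b_i$ is a polynomial in $t^q$. It then has at most $(m_i/q-1)+1\le m_i/2$ critical values.
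\end{proof}

Define a symmetric matrix $A=(\alpha_{ij})$ by $\alpha_{ii}=1-\theta_i$ and $\alpha_{ij}=1-\deg(\phi_i-\phi_j)$ for $i\ne j$. The discs are disjoint, so $0\le\alpha_{ij}<\alpha_{ii}$ for $i\neq j$. By~\eqref{eq:h}, the equation $h_{\phi_i}(\theta_i)=0$ reads $\sum_jm_j(1-\alpha_{ij})=0$. With $\one={}^t(1,\dots,1)$, this is
\begin{equation}\label{eq:A}
A\xi=\one.
\end{equation}
When $A$ is diagonal and integral, $\sum\xi_i=1$ is thus a decomposition of $1$ into unit fractions. The next lemma gives a substitute in general.

\begin{lemma}\label{lem:ps}
The matrix $A$ is positive definite, and its leading $j\times j$ submatrix $A_j$ satisfies $\det A_j\le(\xi_1\cdots\xi_j)^{-1}$. If $1\le j\le r$ and $j<n$, then
\begin{equation}\label{eq:ps}
\xi_1+\dots+\xi_j\le1-\xi_1\cdots\xi_j.
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge0$, the relation $\alpha_{ij}>t$ is an equivalence relation on $\{i\mid\alpha_{ii}>t\}$. For $v\in\R^n$ we have
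\[
{}^tvAv=\int_0^\infty\sum_C\Bigl(\sum_{i\in C}v_i\Bigr)^2dt,
\]
where $C$ runs over the equivalence classes. For $t$ slightly smaller than $\alpha_{ii}$, the set $\{i\}$ is a class. So $A$ is positive definite. By~\eqref{eq:A} we have $\alpha_{ii}\xi_i\le1$, and Hadamard's inequality gives the bound on $\det A_j$.

Put $\Phi(v)=2\sum v_i-{}^tvAv$. By~\eqref{eq:A}, the maximum of $\Phi$ on $\R^n$ is $1$, and it is attained only at $\xi$. Since $j<n$, the maximum $\sigma={}^t\one A_j^{-1}\one$ of $\Phi$ on $\R^j\times\{0\}$ is less than $1$. Since $j\le r$, the entries of $A_j$ are integers. Hence
\[
\sigma\le1-1/\det A_j\le1-\xi_1\cdots\xi_j.
\]
For $v={}^t(\xi_1,\dots,\xi_j,0,\dots,0)$, the entries of $Av$ are at most $1$. Therefore $\sigma\ge\Phi(v)\ge\xi_1+\dots+\xi_j$.
\end{proof}

The following consequence of~\eqref{eq:ps} is known from the theory of unit fractions; see Izhboldin and Kurliandchik~\cite{IK} and Soundararajan~\cite{So}, whose argument we adapt.

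\begin{lemma}\label{lem:syl}
Let $\xi_1\ge\dots\ge\xi_r>0$ be real numbers.
\begin{itemize}
\item[(1)] If~\eqref{eq:ps} holds for $1\le j\le r$, then $\xi_1+\dots+\xi_r\le1-1/s_r$.
\item[(2)] If~\eqref{eq:ps} holds for $1\le j<r$ and $\xi_1+\dots+\xi_r=1$, then $\xi_1\cdots\xi_r\ge s_{r-1}^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\zeta_1,\dots,\zeta_r>0$ put $D_j=\sum_{i\le j}(\zeta_i-\xi_i)$. If $D_j\ge0$ for $j<r$ and $D_r\le0$, then
\begin{equation}\label{eq:abel}
\log\prod_i\frac{\zeta_i}{\xi_i}\le\sum_i\frac{\zeta_i-\xi_i}{\xi_i}
=\sum_{j<r}D_j\Bigl(\frac1{\xi_j}-\frac1{\xi_{j+1}}\Bigr)+\frac{D_r}{\xi_r}\le0.
\end{equation}
Take $\zeta_i=1/(s_{i-1}+1)$, so that $\zeta_1\cdots\zeta_j=1/s_j=1-(\zeta_1+\dots+\zeta_j)$. We prove~(1) by induction on $r$, so we may assume $D_j\ge0$ for $j<r$. If $D_r<0$, then~\eqref{eq:abel} gives $\prod\xi_i\ge\prod\zeta_i=1-\sum\zeta_i>1-\sum\xi_i$, contrary to~\eqref{eq:ps}. For~(2), replace $\zeta_r$ by $1/s_{r-1}$. Then $D_r=0$, and $D_j\ge0$ for $j<r$ by~(1), so~\eqref{eq:abel} applies.
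\end{proof}

\begin{lemma}\label{lem:gcd}
Suppose that all bad faces are integral and that an integer $e\ge2$ divides all $m_i$. Then $f=P\circ F$ for polynomials $F(x,y)$ and $P(t)$ with $\deg P\ge2$.
\end{lemma}

\begin{proof}
We may assume that $f$ is monic in $y$. Let $g\in\C[x,y]$ be the approximate root of Abhyankar and Moh, that is, the polynomial part of the expansion of $f^{1/e}$ in descending powers of $y$. It is monic of degree $d/e$ in $y$.

Fix $c\in\C$, and let $R>0$ exceed the moduli of the zeros of all $b_i$ and $b_i-c$. For $x\in\C$ of large modulus, let $U_i\subset U_i'\subset\C$ be the closed discs with center $\phi_i(x)$ and radii $R|x|^{\theta_i}$ and $2R|x|^{\theta_i}$. The $U_i'$ are pairwise disjoint, and $f(x,\cdot)$ is bounded on them uniformly in $x$. The interior of $U_i$ contains exactly $m_i$ of the $d$ zeros of $f(x,\cdot)$, and likewise for $f(x,\cdot)-c$. Since $e\mid m_i$, the branch of $f(x,\cdot)^{1/e}$ at infinity extends to a single-valued holomorphic function $h$ outside these interiors. Cauchy's formula gives
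\[
g(x,y)=h(y)+\frac1{2\pi\sqrt{-1}}\sum_i\int_{\partial U_i}\frac{h(z)}{z-y}\,dz
\qquad(y\in\partial U_j').
\]
Here $|z-y|$ is at least the radius of $U_i$, so each term is bounded uniformly in $x$. By the maximum principle, $g$ is uniformly bounded on the $U_j'$. Hence $g$ is bounded on the curve $f=c$, and so it is constant on each irreducible component of this curve.

If $f-c$ were irreducible, it would divide $g-\lambda$ for some $\lambda\in\C$, which is impossible because $0<d/e<d$. So $f-c$ is reducible for every $c$. By Bertini's theorem~\cite[Section~3.3]{Sc}, a polynomial with this property has the form $P\circ F$ with $\deg P\ge2$.
\end{proof}

\begin{prop}\label{prop:upper}
Suppose that $f$ is not a polynomial in a linear form, and put $k=d-|\Lambda_f|$. Then $k\ge1$ and $d\le2s_{k-1}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:loss}, $k\ge r+w/2>0$. We distinguish three cases.

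Suppose that $w>0$. Then $r<n$, and Lemmas~\ref{lem:ps} and~\ref{lem:syl}(1) give $w/d\ge1/s_r$. Since $k-r\ge1$ and $s_{j+1}\ge2s_j$, we get
\[
d\le ws_r\le2(k-r)s_r\le2^{k-r}s_r\le2s_{k-1}.
\]

Suppose that $w=0$ and $\gcd(m_1,\dots,m_r)=1$. By~\eqref{eq:A}, the symmetric integer matrix $A'=A-\one\,{}^t\one$ annihilates $m={}^t(m_1,\dots,m_r)$. It has corank one, because $A$ is invertible. Its adjugate is therefore $\lambda\,m\,{}^tm$, and $\lambda$ is an integer because $m$ is primitive. Thus
\[
0<\det A=\det A'+{}^t\one(\lambda\,m\,{}^tm)\one=\lambda d^2.
\]
Lemmas~\ref{lem:ps} and~\ref{lem:syl}(2) give $d^2\le\det A\le s_{r-1}^2$, so $d\le s_{k-1}$.

In the remaining case, $f=P\circ F$ with $\deg P\ge2$ by Lemma~\ref{lem:gcd}, and $\deg F\ge2$ by assumption. The polynomial $F$ is $y$-regular and has the same bad faces as $f$, and the polynomials $b_i$ of $f$ are obtained from those of $F$ by composing with $P$. Hence $|\Lambda_f|\le(\deg P-1)+(\deg F-1)\le d/2$, and $d\le2k\le2s_{k-1}$.
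\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $f$ is a polynomial in a linear form, then $B_f=\Sigma_f$ and $k=d\le s_{d-1}$. Otherwise, we make $f$ $y$-regular by a linear change of coordinates. By Proposition~\ref{prop:upper}, it suffices to show that $B_f\setminus\Sigma_f\subset\Lambda_f$. For $K=\C$ this is Lemma~\ref{lem:complex}. For $K=\R$, the polynomials $f_3$ and $f_4$ contain the monomial $x^d$, so they have no bad face with $\deg\phi<1$. Theorem~\ref{thm:set} and Lemma~\ref{lem:complex} then give $B_f\setminus\Sigma_f\subset\Lambda_{f_1}\cup\Lambda_{f_2}=\Lambda_f$.

Finally, $s_{j+1}\le2s_j^2$ implies $2s_j\le2^{2^j}$. So $k\ge1+\log_2\log_2d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

\subsection{Polynomials with prescribed bad faces}

Consider a finite tree with a base vertex $*$, and let $T\neq\emptyset$ be the set of its other vertices. We write $p\le q$ if $p$ lies on the path from $*$ to $q$. We write $|p|$ for the distance from $*$ to $p$, and $p^-$ for the parent of $p\in T$. A \emph{leaf} is a vertex without children. Sums over vertices do not include $*$ unless we say so. A \emph{weight of degree $d$} assigns an integer $m_p\ge0$ to each vertex so that $m_*=d$ and
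\[
m_p\ge\sum_{q^-=p}m_q\qquad\text{for all }p\in T\cup\{*\}.
\]

\begin{prop}\label{prop:real}
Let $m$ and $\mu$ be weights of degree $d\ge2$ with the following properties.
\begin{itemize}
\item[(a)] $\sum_{p\le\ell}m_p=d$ for every leaf $\ell$.
\item[(b)] $\sum_{p\le\ell}\mu_p>d+|\ell|$ for every leaf $\ell$.
\item[(c)] The set $T$ can be listed as $p_1,p_2,\dots$, with parents before their children, so that
\[
\sum_{i\le j}\mu_{p_i}^2+3\max_{i\ge j}\mu_{p_i}^2<d^2\qquad\text{for all }j.
\]
\end{itemize}
Then there is a real polynomial of degree $d$, with finitely many complex critical points, which has at least $\sum_\ell(m_\ell-1)$ regular atypical values over $\R$ and over $\C$. Here $\ell$ runs over the leaves.
\end{prop}

We first attach a complex surface to the tree. Choose real numbers $a_p$, $p\in T$, which are algebraically independent over $\Q$. Near the line at infinity $E_*\subset\PP^2$ we use the coordinates $u=1/x$ and $v_*=y/x$. For each $p\in T$ in turn, blow up the point $(u,v_{p^-})=(0,a_p)$, and define $v_p$ by $v_{p^-}=a_p+uv_p$. In the chart $(u,v_p)$, the exceptional curve $E_p$ is $u=0$, and
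\[
y=\phi_p(x)+v_px^{1-|p|},\qquad\text{where }\phi_p(x)=\sum_{q\le p}a_qx^{2-|q|}.
\]
Let $\pi:X\to\PP^2$ be the composite, and keep the names $E_p$ and $E_*$ for the strict transforms. The total transform of the exceptional curve of $p$ is $\cE_p=\sum_{q\ge p}E_q$. If $H$ is the class of a line, then $K_X=-3H+\sum\cE_p$.

The next lemma uses the deformation argument of Ein and Lazarsfeld~\cite{EL} and Xu~\cite{Xu}. For general points of the plane, similar criteria are proved in~\cite{Ha}.

\begin{lemma}\label{lem:nef}
Under condition {\rm(c)}, the divisor $N=dH-\sum\mu_p\cE_p$ is nef and $N^2>0$.
\end{lemma}

\begin{proof}
Condition~(c) gives $N^2>0$. Since $\mu$ is a weight, $N\cdot E_p\ge0$ for all $p\in T\cup\{*\}$. Any other irreducible curve $C\subset X$ is the strict transform of a curve $g(x,y)=0$, with $g$ irreducible of some degree $e$. Write $C\sim eH-\sum c_p\cE_p$. In the chart of $p$ we have
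\[
u^eg=u^{k_p}g_p(u,v_p),\qquad k_p=\sum_{q\le p}c_q,
\]
where the polynomial $g_p$ is not divisible by $u$. Put $S=\{p\mid c_p>0\}$. If $|S|\le1$, then $N\cdot C\ge0$ because $c_p\le e$ and $\mu_p\le d$. Otherwise, let $q$ be the last element of $S$ in the list. We claim that
\begin{equation}\label{eq:xu}
e^2\ge\sum_pc_p^2-c_q.
\end{equation}

There is a derivation of the field $\C$ which sends $a_q$ to $1$ and every other $a_p$ to $0$. A dot denotes its action on the coefficients of a polynomial. If $p\not\ge q$, the formulas for the chart of $p$ do not involve $a_q$, so $u^e\dot g=u^{k_p}\dot g_p(u,v_p)$. Applying the derivation to the identity $g_{q^-}(u,a_q+uv_q)=u^{c_q}g_q(u,v_q)$, we also find
\[
u^e\dot g=u^{k_q-1}\Bigl(u\dot g_q-\frac{\partial g_q}{\partial v_q}\Bigr).
\]
For $p\ge q$ we have $k_p=k_q$, so $u^e\dot g$ vanishes to order at least $k_p-1$ along $E_p$.

The polynomial $g_{q^-}(0,v)$ has a zero of some finite order $k\ge1$ at $a_q$, and $\dot g_{q^-}(0,v)$ has order exactly $k-1$ there. So $\dot g\notin\C g$. As $\deg\dot g\le e$, it follows that $g$ does not divide $\dot g$. Regarded as a section of $\cO(e)$, the polynomial $\dot g$ therefore yields an effective divisor linearly equivalent to $C+\cE_q$ which does not contain $C$. Hence $C\cdot(C+\cE_q)\ge0$, which is~\eqref{eq:xu}.

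Let $q'=p_j$ be the last element of $S\setminus\{q\}$. Since $c_q^2/2-c_q\ge-1/2$ and $c_{q'}\ge1$, inequality~\eqref{eq:xu} implies
\[
e^2\ge\sum_{p\in S\setminus\{q,q'\}}c_p^2+\tfrac12c_q^2+\tfrac12c_{q'}^2.
\]
By the Cauchy--Schwarz inequality and condition~(c) for this $j$,
\[
\Bigl(\sum_p\mu_pc_p\Bigr)^2\le e^2\Bigl(\sum_{p\in S\setminus\{q,q'\}}\mu_p^2+2\mu_q^2+2\mu_{q'}^2\Bigr)\le e^2d^2.
\]
Thus $N\cdot C\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
We first construct a Laurent polynomial with the desired behavior. For $p\in T\cup\{*\}$ put $\omega_p=m_p-\sum_{q^-=p}m_q$. These numbers have sum $d$. Set
\[
F=\prod_{p\in T\cup\{*\}}\ \prod_{j=1}^{\omega_p}\bigl(y-\phi_p(x)-t_{p,j}x^{1-|p|}\bigr),
\]
where the $t_{p,j}$ are real, and are $0$ unless $p$ is a leaf. Then $u^dF$ is a polynomial in $u$ and $v_*$.

Let $\ell$ be a leaf, and substitute $y=\phi_\ell(x)+tx^{1-|\ell|}$. A factor belonging to $p$ acquires degree $1-|p\wedge\ell|$ in $x$, where $p\wedge\ell$ is the last common vertex of the paths to $p$ and $\ell$. If $p\ne\ell$, its leading coefficient is a non-zero real number independent of $t$ and of all the chosen parameters $t_{p,j}$. By~(a), $\sum_p\omega_p|p\wedge\ell|=\sum_{q\le\ell}m_q=d$. Therefore
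\begin{equation}\label{eq:model}
F\bigl(x,\phi_\ell(x)+tx^{1-|\ell|}\bigr)=b_\ell(t)+O(1/x),\qquad
b_\ell(t)=\gamma_\ell\prod_{j=1}^{m_\ell}(t-t_{\ell,j}),
\end{equation}
with fixed real $\gamma_\ell\ne0$.

For each leaf with $m_\ell\ge2$, take the $t_{\ell,j}$ distinct. Then $b_\ell$ has $m_\ell-1$ non-degenerate real critical points, with non-zero values. Adding a small linear term, we make these values distinct. Multiplying all $t_{\ell,j}$ by $\lambda$ multiplies the values by $\lambda^{m_\ell}$, so we can also separate the values of different leaves. We obtain a set $\Lambda$ of at least $\sum_\ell(m_\ell-1)$ real critical values.

Next we replace $F$ by a polynomial. By Lemma~\ref{lem:nef}, $N$ is nef and big, so $H^1(X,K_X+N)=0$ by the Kawamata--Viehweg theorem~\cite[Theorem~4.3.1]{La}. The sheaf
\[
\cJ=\pi_*\cO_X\Bigl(-\sum_p(\mu_p-1)\cE_p\Bigr)
\]
is an ideal sheaf on $\PP^2$, trivial away from the finitely many points which were blown up. The Leray spectral sequence gives $H^1(\cJ(d-3))=0$. Moreover, $H^2(\cJ(d-4))=H^2(\cO(d-4))=0$. So $\cJ$ is $(d-2)$-regular. By Mumford's theorem~\cite[Theorem~1.8.3]{La}, $H^1(\cJ(d))=0$, and $\cJ(d-1)$ and $\cJ(d)$ are generated by global sections.

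We identify sections of $\cO(d)$ with polynomials of degree at most $d$. Since $H^1(\cJ(d))=0$, there is such a polynomial $f$ with $u^d(f-F)\in\cJ$ at every point which was blown up. By~(b), the elements of $\cJ$ vanish to order greater than $d$ along $E_\ell$ for every leaf $\ell$. Hence~\eqref{eq:model} holds with $f$ in place of $F$.

Let $W$ be the affine space of all polynomials of degree at most $d$ which satisfy~\eqref{eq:model} for all leaves. It is non-empty, it is defined by real linear equations, and it is stable under adding sections of $\cJ(d)$. For each $P\in\C^2$ there is a section $h$ of $\cJ(d-1)$ with $h(P)\ne0$. Adding combinations of $h$, $xh$ and $yh$, we see that the members of $W$ take every $1$-jet at $P$. Thus
\[
\{(f,P)\in W\times\C^2\mid df(P)=0\}
\]
has dimension $\dim W$, and its subset where $f(P)\in\Lambda$ has smaller dimension. So a general $f\in W$ has finitely many complex critical points and no critical value in $\Lambda$. It also contains the monomial $y^d$, because the vertical point at infinity was not blown up and $\cJ(d)$ is globally generated.

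The real points of $W$ are Zariski dense, so we may take $f$ real. By~\eqref{eq:model}, each $(\phi_\ell,1-|\ell|)$ with $m_\ell\ge1$ is a real bad face of $f$ with polynomial $b_\ell$. Hence $\Lambda\subset B_f\setminus\Sigma_f$, by Remark~\ref{rem:morse} over $\R$ and by Lemma~\ref{lem:complex} over $\C$.
\end{proof}

\subsection{Construction of the tree}

We need a tree with about $\log_2\log_2d$ leaves whose weights add up to $d-O(1)$. It will be assembled from chains. A \emph{chain of type $(n,V)$} is a path of $n$ vertices, weighted by the non-increasing sequence with sum $V$ whose terms are $\lceil V/n\rceil$ or $\lfloor V/n\rfloor$. Its first and last weights are equal if $n\mid V$, and differ by $1$ otherwise. If $w\ge2$ and $V\ge w^2$, a chain of type $(\lceil V/w\rceil,V)$ has first weight $w$. Two chains of the latter kind will be used to make all but boundedly many of the divisions exact.

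\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Throughout, $d$ is sufficiently large.

\emph{Step 1: the numerical data.} Put
\[
k=\lfloor\log_2\log_2d\rfloor-3,\qquad n_i=2^{2^i+4},\qquad G=n_0n_1\cdots n_{k-1}.
\]
Then $n_0=32$, $n_{i+1}=n_i^2/16$ and $G\le2^{3\cdot2^k}\le d^{3/8}$. Let $U=d-1007-64\lceil d/65\rceil$. Choose first $w$ and then $w'$ in $\{2,\dots,G+1\}$ so that
\[
V_0=d-(U-w)\qquad\text{and}\qquad M_0=U-w-w'
\]
are divisible by $G$. Since $U\le d/65$, we have $V_0/M_0\ge64=2n_0$.

Suppose that $M_i>0$ and $V_i/M_i\ge2n_i$. Put $l_i=\lceil V_i/M_i\rceil+5-n_i$ and $\tau_i=l_i+n_i-V_i/M_i$. Then $l_i\ge n_i$ and $5\le\tau_i<6\le n_i/5$. Define
\[
V_{i+1}=V_i-l_iM_i=(n_i-\tau_i)M_i,\qquad
M_{i+1}=M_i-\Bigl\lceil\frac{V_{i+1}}{n_i}\Bigr\rceil=\Bigl\lfloor\frac{\tau_iM_i}{n_i}\Bigr\rfloor.
\]
We have $0<V_{i+1}<V_i$, $0\le M_{i+1}<M_i$ and
\begin{equation}\label{eq:VM}
V_{i+1}M_{i+1}\ge\tau_i(1-\tau_i/n_i)M_i^2-V_{i+1}\ge4M_i^2-d.
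\end{equation}
If $M_{i+1}>0$, then $V_{i+1}/M_{i+1}\ge n_i(n_i-\tau_i)/\tau_i\ge2n_i^2/15\ge2n_{i+1}$. So the recursion continues until $M_r=0$ for some $r$. From $2^{2^{r-1}}<2n_{r-1}\le d$ we get $r\le k+4$.

By induction on $i$, the numbers $V_i$, $M_i$ and $V_{i+1}$ are divisible by $n_i\cdots n_{k-1}$ for $i<\min\{k,r\}$. In particular,
\begin{equation}\label{eq:div}
n_i\mid V_{i+1}\qquad\text{for }i<\min\{k,r\}.
\end{equation}

\emph{Step 2: the tree and the weight $m$.} Chains are always attached by their first vertex. For $0\le i<r$, let $S_i$ be a chain of type $(l_i,l_iM_i)$ and let $C_i$ be a chain of type $(n_i,V_{i+1})$.
\begin{itemize}
\item To $*$ attach $64$ chains of type $(65,d)$, one chain $D$ of type $(\lceil d/w\rceil,d)$, and one vertex $o$ of weight $m_o=U-w$.
\item To $o$ attach a chain $D'$ of type $(\lceil V_0/w'\rceil,V_0)$ and the chain $S_0$.
\item To the last vertex of $S_i$ attach $C_i$ and, if $i+1<r$, also $S_{i+1}$.
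\end{itemize}
The chains $D$, $D'$ and $C_i$ have first weights $w$, $w'$ and $M_i-M_{i+1}$. So the children of $*$ have total weight $d-1007$. At $o$ and at the last vertex of each $S_i$, the weight equals the total weight of the children. Thus $m$ is a weight of degree $d$. Condition~(a) holds because $m_o+V_0=d$ and $l_iM_i+V_{i+1}=V_i$.

The leaves are the last vertices of the $64$ chains, of $D$ and $D'$, and of the $C_i$. The first weights of these chains add up to $d-1007$. In each of them, the first weight exceeds $m_\ell-1$ by at most $2$. For $C_i$ with $i<k$ it exceeds it by exactly $1$, by~\eqref{eq:div}. Since $r\le k+4$,
\begin{equation}\label{eq:total}
\sum_\ell(m_\ell-1)\ge d-1007-2\cdot66-k-2\cdot4\ge d-\log_2\log_2d-1144.
\end{equation}

\emph{Step 3: the weight $\mu$.} Mark the following $67$ paths, each starting at a child of $*$: the $64$ chains, $D$, $\{o\}\cup D'$, and $\{o\}\cup S_0\cup\dots\cup S_{r-1}$. For $p\in T$, let $\epsilon_p$ be the number of marked paths containing $p$. Put $\mu_p=m_p+3\epsilon_p$ and $\mu_*=d$. Since $3\cdot67\le1007$, this is a weight of degree $d$. Since $l_i\ge n_i$, at least half of the vertices $p\le\ell$ in $T$ are marked, for every leaf $\ell$. Together with~(a), this gives~(b).

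It remains to check~(c). Let $T_0$ be the complement in $T$ of all the $S_i$ and $C_i$, and put $T_{i+1}=T_i\cup S_i\cup C_i$. On a chain of type $(n,V)$, the sum of the $m_p^2$ is at most $V$ times the first weight. Hence
\begin{align*}
\sum_{p\in T_0}m_p^2&\le\bigl(64\lceil d/65\rceil+w\bigr)d+m_o^2+(m_o-M_0)V_0=(d-1007)d-V_0M_0,\\
\sum_{p\in S_i\cup C_i}m_p^2&\le(V_i-V_{i+1})M_i+V_{i+1}(M_i-M_{i+1})=V_iM_i-V_{i+1}M_{i+1}.
\end{align*}
We have $\epsilon_p\le m_p$ for all $p\in T$, so $0\le\mu_p^2-m_p^2\le15\epsilon_pm_p$. By~(a), $\sum_p\epsilon_pm_p\le67d$. Since $15\cdot67=1005$, we conclude that
\begin{equation}\label{eq:energy}
\sum_{p\in T_i}\mu_p^2\le d^2-2d-V_iM_i\qquad(0\le i\le r).
\end{equation}

List the vertices in the order $T_0,S_0,C_0,S_1,C_1,\dots$, with parents before their children. For $p_j\in T_0$, condition~(c) follows from~\eqref{eq:energy} with $i=0$, because $V_0M_0\sim64(d/65)^2$ and $\max_{p\in T}\mu_p\sim d/65$ as $d\to\infty$. For $p_j\in S_i\cup C_i$, the maximum in~(c) is at most $(M_i+3)^2$, and $3(M_i+3)^2\le4M_i^2+108$. By~\eqref{eq:energy} for $T_{i+1}$ and~\eqref{eq:VM}, the left-hand side of~(c) is at most
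\[
(d^2-d-4M_i^2)+(4M_i^2+108)<d^2.
\]
So Proposition~\ref{prop:real} applies, and~\eqref{eq:total} gives the required polynomial. The last assertion of the theorem follows by combining this with Theorem~\ref{thm:upper}.
\end{proof}

\end{document}
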